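# Six terms and factorial error bounds in the $n^{-1}$ expansion of percolation critical values on the $n$-cube and $\mathbb Z^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical value for bond percolation on $\mathbb Z^n$ or the $n$-cube has an asymptotic expansion in inverse powers of the degree $\Omega$, of which three terms were known rigorously. We determine six. The two graphs first differ at order $\Omega^{-4}$, where the coefficients are $16$ and $37/2$. We also give a formula for all the coefficients and prove Borel-type error bounds, uniform in $n$ and in the number of terms. For the $n$-cube, the first $\lceil n/4\rceil$ terms, or a truncated Borel sum, give the critical value up to $O(n^{-1}2^{-n/3})$. This is the width of the scaling window and is best possible.

## 1 Main results

Let $\mathbb G$ be $\mathbb Z^n$ or the $n$-cube $\mathbb Q_n=\{0,1\}^n$, with vertex set $\mathbb V$ and nearest-neighbour bonds. Each bond is occupied with probability $p$, independently of the others. Put
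$$(\kappa,\gamma)=(2,\tfrac53)\ \text{ for }\mathbb Z^n,\qquad (\kappa,\gamma)=(1,\tfrac43)\ \text{ for }\mathbb Q_n,$$
so that the degree is $\Omega=\kappa n$. Write $\mathcal C(x)$ for the cluster of $x$, and $\chi=\chi(p)=\mathbb E|\mathcal C(0)|$.

On $\mathbb Z^n$, the critical value is $p_c=\sup\{p:\chi(p)<\infty\}$, and $\chi(p)\to\infty$ as $p\uparrow p_c$ [1]. On $\mathbb Q_n$, following [2], we fix $\lambda>0$ and define $p_c(\mathbb Q_n;\lambda)$ by $\chi(p_c)=\lambda2^{n/3}$. Throughout, $C$ is an absolute constant whose value may change.

**Theorem 1.1.** (i) For $\mathbb Z^n$, as $n\to\infty$,
$$p_c=\frac1\Omega+\frac1{\Omega^2}+\frac{7}{2\Omega^3}+\frac{16}{\Omega^4}+\frac{103}{\Omega^5}+\frac{9487}{12\,\Omega^6}+O(\Omega^{-7}).$$
(ii) For $\mathbb Q_n$, fix $c,c'>0$. Uniformly over $p$ with $cn^6\le\chi(p)\le c'n^{-12}2^n$, and in particular at $p_c(\mathbb Q_n;\lambda)$,
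$$p=\frac1n+\frac1{n^2}+\frac{7}{2n^3}+\frac{37}{2n^4}+\frac{281}{2n^5}+\frac{15925}{12\,n^6}+O(n^{-7}).$$

The next theorem treats all orders at once. Its rational coefficients $a_i=a_i(\mathbb G)$ are defined by (2.4) below.

**Theorem 1.2.** For all $M\ge1$ and $n\ge1$, we have $|a_{M+1}|\le C(\gamma M)^M$, and the following hold.

(i) For $\mathbb Z^n$,
$$\Big|p_c-\sum_{i=1}^Ma_i\Omega^{-i}\Big|\le\frac C\Omega\Big(\frac{5M}{3\Omega}\Big)^M .$$
(ii) For $\mathbb Q_n$ and every $p$ with $\chi(p)\le n^{-2}2^{n/2}$,
$$\Big|p-\sum_{i=1}^Ma_in^{-i}\Big|\le\frac Cn\Big[\Big(\frac{4M}{3n}\Big)^M+\frac1{\chi(p)}+\frac{\chi(p)^2}{2^n}\Big].$$

Since $M^M\le e^MM!$, the Borel transform $\mathcal B(t)=\sum_{i\ge0}a_{i+1}t^i/i!$ converges for $|t|<1/(e\gamma)$.

**Corollary 1.3.** For each fixed $\lambda>0$,
$$p_c(\mathbb Q_n;\lambda)=\sum_{i=1}^{\lceil n/4\rceil}a_in^{-i}+O(n^{-1}2^{-n/3})=\int_0^{1/4}e^{-nt}\mathcal B(t)\,dt+O(n^{-1}2^{-n/3}).$$
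For $\mathbb Z^n$, $\;p_c=\int_0^{1/5}e^{-\Omega t}\mathcal B(t)\,dt+O(\Omega^{-1}e^{-\Omega/5})$.

The scaling window of $\mathbb Q_n$ has width $n^{-1}2^{-n/3}$ [2, 13], so the series locates the window. No formula independent of $\lambda$ can be more accurate. Indeed, the inequality $\chi'\le\Omega\chi^2$ of [1] gives
$$n\,|p_c(\mathbb Q_n;\lambda)-p_c(\mathbb Q_n;\lambda')|\ge|1/\lambda-1/\lambda'|\,2^{-n/3}.$$

The first three terms are due to Hara and Slade [9] for $\mathbb Z^n$, and to van der Hofstad and Slade [14] for $\mathbb Q_n$. The latter authors predicted that the fourth coefficients would differ, which Theorem 1.1 confirms. In [15] they proved that expansions with rational coefficients exist to all orders, with no control of the dependence on $M$. They also observed that no fixed truncation reaches the scaling window unless the series terminates. Van der Hofstad and Nachmias [12] asked for further coefficients on the cube, and for a proof of the expansion without the lace expansion.

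For $\mathbb Z^n$, the numbers in Theorem 1.1(i) had been obtained without error bounds. Gaunt and Ruskin [5] found five terms. Hellmund and Janke [10] found nine by computer, and Mertens and Moore [16] also obtained the sixth. Graham [6] proved Borel-type bounds for the connective constant of self-avoiding walk, and such bounds are conjectured for site percolation in [11]. I know of no earlier bound of this kind for percolation.

Our method is to prove a remainder estimate for the star-graph expansion of $1/\chi$, which was used formally in [4, 10]. The recursion in Section 2 is modelled on the inclusion-exclusion derivation of the lace expansion [8], but it uses deterministic sets in place of random clusters. Grouping graphs by the number of coordinates they use is standard [6, 9], and the use of non-backtracking walk on the cube comes from [13].

**Remark.** For $\mathbb Q_n$, the only percolation input to Theorem 1.2 and Corollary 1.3 is the BK inequality [7, Section 2.3]. For $\mathbb Z^n$ we also use the infrared bound, in the form (3.5). The wide range in Theorem 1.1(ii) uses the main theorem of [15]: for each $M$, all $p$ with $cn^M\le\chi(p)\le c'n^{-2M}2^n$ share one expansion up to a uniform error $O(n^{-M-1})$.

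## 2 Application of a block expansion

### 2.1 The expansion

We identify a finite set $H$ of bonds with the graph it spans, and write $V(H)$ for its vertex set. Paths are self-avoiding. A *block* is a single bond or a 2-connected graph.

For $y\ne u$, a *chain from $y$ to $u$* is a nonempty $H$ in which every bond lies on a path from $y$ to $u$. Equivalently, $H$ is a string of blocks, each entered and left at distinct vertices, with consecutive blocks sharing one vertex and all other pairs disjoint. Define
$$\mu(y,u;H)=\sum_{F\subset H}(-1)^{|H\setminus F|}\,I[y\leftrightarrow u\text{ in }F].$$
For $y\ne u$ this vanishes unless $H$ is a chain from $y$ to $u$. It factorises when a chain is cut between two blocks.

For $y\in A\subset\mathbb V$, write $y\xrightarrow{A}x$ if an occupied path, possibly trivial, joins $y$ to $x$ and avoids $A\setminus\{y\}$. Let $\mathcal S(y,A)$ be the set of pairs $(H,u)$ such that $H$ is a chain from $y$ to $u$ whose last block, and no other, meets $A\setminus\{y\}$. In particular, $\mathcal S(y,\mathbb V)$ consists of the blocks containing $y$, with a marked vertex $u\ne y$.

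**Lemma 2.1.** If $\mathcal C(y)$ is finite, then
$$I[y\leftrightarrow x]-I[y\xrightarrow{A}x]=\sum_{(H,u)\in\mathcal S(y,A)}\mu(y,u;H)\,I[H\text{ occupied}]\,I[u\xrightarrow{V(H)}x].\tag{2.1}$$
The last two indicators depend on disjoint sets of bonds.

*Proof.* By Möbius inversion, the left side is the sum of $\mu(y,x;\cdot)$ over occupied chains from $y$ to $x$ that meet $A\setminus\{y\}$. Cut such a chain after the first block meeting $A\setminus\{y\}$. The first part is a pair $(H,u)\in\mathcal S(y,A)$. The second is empty if $u=x$, and otherwise is an arbitrary occupied chain from $u$ to $x$ meeting $V(H)$ only at $u$. Summing over the second part gives the last indicator, which involves only bonds with an endpoint outside $V(H)$. ∎

Iteration of (2.1) leads to the following objects. A *cascade* from $u_0$ is a sequence $\Gamma=((H_1,u_1),\dots,(H_r,u_r))$, with $r\ge1$, such that
$$(H_1,u_1)\in\mathcal S(u_0,\mathbb V),\qquad (H_i,u_i)\in\mathcal S(u_{i-1},V(H_{i-1}))\quad(i\ge2).$$
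Its length and weight are
$$|\Gamma|=\sum_i|H_i|,\qquad w(\Gamma)=(-1)^r\prod_i\mu(u_{i-1},u_i;H_i).$$
For $i\ge2$, every bond of $H_i$ lies on a path joining two distinct vertices of $H_{i-1}$. Hence $\bigcup_iH_i$ is a block.

Lemma 2.1 holds on any finite graph. Let $\tau$ be the matrix of connection probabilities of such a graph. Take expectations in (2.1), start with $A=\mathbb V$, and iterate. This gives, as formal power series in $p$,
$$\tau^{-1}(y,x)=\delta_{y,x}+\sum_{\Gamma:\,u_0=y,\ u_r=x}w(\Gamma)p^{|\Gamma|}.\tag{2.2}$$

On $\mathbb G$, let $\phi_m$ be the sum of $w(\Gamma)$ over cascades from $0$ of length $m$. Thus $\phi_1=-\Omega$. Put
$$p_0=\frac{1+3\Omega^{-2}}{\Omega-1},\qquad \zeta=\zeta(p)=\begin{cases}0&(\mathbb Z^n),\\ \chi(p)^22^{-n}&(\mathbb Q_n).\end{cases}$$
The theorems follow from three propositions.

**Proposition 2.2.** For $m\ge2$, $\phi_m$ is a polynomial in $\Omega$ with rational coefficients and degree at most $m/2$. For complex $\Omega$ with $|\Omega|\ge\gamma m/2$,
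$$|\phi_m(\Omega)|\le C(0.982)^{m/2}|\Omega|^m.$$

**Proposition 2.3.** There is an $M_0$ such that, if $M_0\le M\le\Omega/3$, $p\le p_0$ and $\chi(p)<\infty$, then
$$\Big|\frac1{\chi(p)}-1-\sum_{m=1}^{2M}\phi_mp^m\Big|\le C\Big(\frac{\gamma M}\Omega\Big)^M+C\zeta.\tag{2.3}$$

Set $s=1/\Omega$ and $z=\Omega p$. For $m\ge2$, $s^m\phi_m(1/s)$ is a polynomial divisible by $s^{\lceil m/2\rceil}$. Therefore the equation
$$z=1+\sum_{m\ge2}z^ms^m\phi_m(1/s)\tag{2.4}$$
has a unique formal solution $z=\sum_{i\ge1}a_is^{i-1}$. This defines the $a_i$.

**Proposition 2.4.** The numbers $a_1,\dots,a_6$ are those displayed in Theorem 1.1.

### 2.2 Proofs of the main results

*Proof of Theorem 1.2.* Let $E_M(z,s)$ be the sum in (2.4) restricted to $m\le2M$, and let $\Phi_M=1-z+E_M$. Consider complex $z,s$ with $|z|\le1.004$ and $|s|\le1/(\gamma M)$. By Proposition 2.2, the $m$th term of $E_M$ is at most $C(0.99)^{m/2}$. Each fixed term tends to zero uniformly as $M\to\infty$, so $\sup|E_M|\to0$.

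By Cauchy's estimate we may enlarge $M_0\ge3$ so that, for $M\ge M_0$ and $|z|\le1.002$,
$$|E_M|\le0.002,\qquad|\partial_zE_M|\le\tfrac12 .$$
Then $z\mapsto1+E_M(z,s)$ is a contraction of this disc. Its fixed point $z_M(s)$ is analytic in $s$, is real for real $s$, and satisfies
$$|z-z_M(s)|\le2|\Phi_M(z,s)|.\tag{2.5}$$

The omitted terms of (2.4) are divisible by $s^{M+1}$, so the Taylor series of $z_M$ begins with $a_1+\dots+a_{M+1}s^M$. Its $i$th Taylor coefficient is at most $2(\gamma M)^i$, by Cauchy's estimate. This proves the bound on $a_{M+1}$. For $M_0\le M\le\Omega/3$ we have $\gamma Ms\le5/9$, so it also gives
$$\Big|z_M(s)-\sum_{i=1}^Ma_is^{i-1}\Big|\le C(\gamma Ms)^M.$$
Let $\Omega$ be large. Combining the last bound with (2.3) and (2.5), we find that for $p\le p_0$ with $\chi(p)<\infty$,
$$\Big|\Omega p-\sum_{i=1}^Ma_i\Omega^{1-i}\Big|\le C\Big[\Big(\frac{\gamma M}\Omega\Big)^M+\frac1\chi+\zeta\Big].\tag{2.6}$$

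We next remove the condition $p\le p_0$. Take $M=M_0$. We have $\Omega p_0=1+s+4s^2+O(s^3)$, while $z_M=1+s+\frac72s^2+O(s^3)$ by Proposition 2.4. Since $\partial_z\Phi_M\le-\frac12$ on the real axis,
$$\Phi_M(\Omega p_0,s)\le-\tfrac14s^2+O(s^3).$$
If $\chi(p_0)<\infty$, then (2.3) forces $\zeta(p_0)\ge s^2/C$. On $\mathbb Z^n$ this is impossible, so $p_c\le p_0$, and we may let $p\uparrow p_c$ in (2.6). On $\mathbb Q_n$ it shows that $\chi(p)\le n^{-2}2^{n/2}$ implies $p<p_0$.

The remaining cases follow from the bound on the coefficients. For $M<M_0$, use (2.6) at $M_0$. For $M>\Omega/3$, use it at $\lfloor\Omega/3\rfloor$. Beyond that index, successive values of $(\gamma i/\Omega)^i$ have ratio at least $e\gamma i/\Omega\ge1.1$, so the added terms total at most $C(\gamma M/\Omega)^M$. Finally, for bounded $\Omega$, the quantity $(\gamma M/\Omega)^M$ is bounded below and dominates the partial sum, up to a constant. ∎

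*Proof of Theorem 1.1.* Apply Theorem 1.2 with $M=6$ and Proposition 2.4. On $\mathbb Q_n$ this gives the expansion at $p_c(\mathbb Q_n;\lambda)$. The result of [15] quoted in the Remark extends it to the stated range. ∎

*Proof of Corollary 1.3.* Let $T=1/(3\gamma)$, which is $1/4$ for $\mathbb Q_n$ and $1/5$ for $\mathbb Z^n$, and let $M=\lceil T\Omega\rceil$. Then $(\gamma M/\Omega)^M\le C3^{-T\Omega}$. Since $3^{-1/4}<e^{-1/4}<2^{-1/3}$, the first formula follows from Theorem 1.2.

For the integrals, use $\int_0^\infty e^{-\Omega t}t^i\,dt=i!\,\Omega^{-i-1}$. The part of this integral over $[T,\infty)$ when $i<M$, and the part over $[0,T]$ when $i\ge M$, are each at most $(i+1)T^ie^{-T\Omega}/\Omega$. Also $|a_{i+1}|T^i/i!\le C(e/3)^i$. Hence the partial sum and the truncated Borel integral differ by $O(e^{-T\Omega}/\Omega)$. ∎

## 3 Preliminaries

### 3.1 Random walk

Let $D$ be the step distribution of simple random walk on $\mathbb G$. Let $\int$ denote the normalised integral, or sum, over Fourier space. The steps of a closed $2i$-step walk can be matched in mutually inverse pairs. Hence
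$$\int\hat D^{2i}\le(2i-1)!!\,\Omega^{-i}\le\sqrt2\,\big(2i/(e\Omega)\big)^i.$$
Applying Cauchy–Schwarz for odd powers, we obtain for all $j\ge1$
$$\int|\hat D|^j\le2\Big(\frac j{e\Omega}\Big)^{j/2},\qquad N_j\le2\Big(\frac{j\Omega}e\Big)^{j/2},\tag{3.1}$$
where $N_j$ is the largest number of $j$-step walks between two distinct vertices.

Note also that $N_2\le2$. Counting two-step paths then shows that any $v$ vertices span at most $v^{3/2}$ bonds.

### 3.2 Closed sets

Let $A$ be a finite set of at least two vertices. A finite, possibly empty, set $H$ of bonds is *$A$-closed* if each of its bonds lies on a path in $H$ joining two distinct vertices of $A$. An *ear* of $H$ is a path of bonds outside $H$ whose two endpoints, and no other vertices, lie in $A\cup V(H)$. We need three elementary facts.

**(a)** If $H\subset H'$ and $H'$ is closed, then each bond of $H'\setminus H$ lies in an ear of $H$ contained in $H'$. To see this, follow a path through that bond in both directions until it reaches $A\cup V(H)$.

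**(b)** Unions of closed sets are closed, and adding an ear preserves closedness. The second claim holds because $H$ is closed exactly when it becomes 2-connected after two new vertices are each joined to all of $A$.

**(c)** A closed set $H$ is built from $\varnothing$ by adding $q(H)=|H|-|V(H)\setminus A|$ ears. Each ear cuts at most two earlier paths. So $H$ is a union of at most $3q(H)$ bond-disjoint *segments*, whose interior vertices have degree two and lie outside $A$.

A closed subset of $H$ is a union of segments, so there are at most $8^{q(H)}$ of them. If $y\in A$ and we also cut at $u$, then the event $y\leftrightarrow u$ depends only on which segments are fully present. Möbius inversion over segments gives
$$|\mu(y,u;H)|\le2\cdot8^{q(H)}.\tag{3.2}$$

If $(H,u)\in\mathcal S(y,A)$, then $H$ is $A$-closed. If $B$ is a block containing the bond $b=\{0,v\}$, then $H=B\setminus\{b\}$ is $\{0,v\}$-closed, and in the same way
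$$|\mu(0,u;B)|\le4\cdot8^{q(H)}.\tag{3.3}$$

From now on $\epsilon=10^{-3}$ and $R=\sqrt{L\Omega/e}$, where $L$ is a large integer. The next lemma shows that any fixed factor per ear costs almost nothing per bond. This is what makes $\gamma$ small enough for Corollary 1.3.

**Lemma 3.1.** For each $K\ge1$ there is an $L_0$ such that, for $L,\Omega\ge L_0$ and $2\le|A|\le L+2$,
$$\sum_{H\ A\text{-closed},\ |H|\le L}K^{q(H)}(e^{2\epsilon}R)^{-|H|}\le e^{\epsilon|A|}.$$

*Proof.* We encode $H$ as follows. List the vertices of $A$ and put a pointer at the first. If $H$ has a bond from the current vertex to an unlisted vertex, use (a) to add an ear beginning with that bond, and append its interior vertices to the list. Otherwise advance the pointer. Stop when the pointer passes the end of the list.

The final list is $V=A\cup V(H)$, and $|V|\le3L$. The ears used have length at least two; call their union $H_0$. The set $H$ is determined by the record of moves and by $H\setminus H_0$, which is a set of bonds spanned by $V$.

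Give an ear of length $j$ the weight $K(e^\epsilon R)^{-j}$. By (3.1), the ears available at any move have total weight at most
$$\sum_{j=2}^L\frac{3LN_jK}{(e^\epsilon R)^j}\le\eta:=\frac{6eK}\Omega+6KL\sum_{j\ge3}\Big(\frac jL\Big)^{3/2}e^{-\epsilon j}.$$
Here $\eta\to0$ as $L,\Omega\to\infty$. Give each advance the weight $1-\eta$. The available moves then always have total weight at most one, and hence so do the completed records.

Each record contains $|V|$ advances. The sum over $H\setminus H_0$ contributes at most $(1+K/R)^{|V|^{3/2}}$. For large $L_0$,
$$(1-\eta)^{-|V|}(1+K/R)^{|V|^{3/2}}\le\exp\big((2\eta+K\sqrt{3e/\Omega})|V|\big)\le e^{\epsilon|A|+\epsilon|H_0|}.$$
The unused factor $e^{-\epsilon|H_0|}$ completes the proof. ∎

### 3.3 Long occupied paths

Define
$$\beta_j=\sup_{a\ne b}\sum_{w\in\mathbb V}\mathbb P(\text{some occupied path from $a$ to $b$ of length at least $j$ contains }w).$$

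**Lemma 3.2.** Let $\Omega$ be large, $p\le p_0$ and $\chi(p)<\infty$. For $1\le j\le2\Omega/3$,
$$\beta_j\le Cj\Big(\frac{\kappa j}{e\Omega}\Big)^{j/2}+C\zeta.$$

*Proof.* Note that $(p\Omega)^m\le C$ for $m\le\Omega$, and $(p(\Omega-1))^m\le C$ for $m\le\Omega^2$. Let $\tau(x)=\mathbb P(0\leftrightarrow x)$.

Consider a path from $a$ to $b$ of length at least $m$. Sum over its first $m$ steps, which end at some vertex $c$, and distinguish whether $w$ is visited during those steps. By the BK inequality, such paths contribute at most
$$\sum_cp^m\,\#\{m\text{-step paths from $a$ to $c$}\}\,\big[(m+1)\tau(b-c)+(\tau*\tau)(b-c)\big].\tag{3.4}$$

For $\mathbb Z^n$, the infrared bound of [8] implies that
$$\int\hat\tau^{\,4}\le C\qquad(p<p_c,\ n\text{ large});\tag{3.5}$$
see [14, Lemma 3.1]. Take $m=j$ in (3.4) and use $\tau\le\tau*\tau$. Cauchy–Schwarz gives
$$\beta_j\le Cj\int|\hat D|^j\hat\tau^2\le Cj\Big(\int\hat D^{2j}\Big)^{1/2},$$
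and (3.1) applies.

For $\mathbb Q_n$, let $S_m$ be the largest number of $m$-step paths between two vertices. Put $f(m)=(m/(en))^{m/2}$ and $k=\lfloor0.8n\rfloor$. We divide the paths into three ranges of length.

*Lengths $j\le m\le k$.* Here $p^mS_m\le Cf(m)$, and $f(m+1)\le\sqrt{0.8}\,f(m)$ for $m<k$. The contribution $\sum(m+1)p^mS_m$ is at most $Cjf(j)$.

*Lengths $k<m\le n^2$.* Choose the first $m-k$ steps without backtracking. This gives $S_m\le2(n-1)^{m-k}N_k$, so $p^mS_m\le Cf(k)$. The contribution is at most $Cn^4f(k)\le Cf(j)$, because $k-j\ge n/8$.

*Lengths above $n^2$.* Non-backtracking walks of length $m$ are counted by a polynomial $P_m$ in the adjacency matrix, where
$$\sum_mP_m(x)t^m=\frac{1-t^2}{1-xt+(n-1)t^2}.$$
The simple eigenvalues $\pm n$ have eigenvectors with entries $\pm2^{-n/2}$, and $|P_m(\pm n)|=n(n-1)^{m-1}$. All other eigenvalues satisfy $|x|\le n-2$. For these, both roots of $\xi^2-x\xi+n-1$ have modulus at most $n-2$. Thus
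$$S_m\le2^{1-n}n(n-1)^{m-1}+2(m+1)(n-2)^m.$$
At $m=n^2$ this gives $p^mS_m\le C2^{-n}$. So (3.4) is at most $C2^{-n}(n^2\chi+\chi^2)\le Cn^42^{-n}+C\zeta$. Since $f(j)\ge e^{-n/2}$, the lemma follows. ∎

## 4 Proofs of Propositions 2.2 and 2.3

Let $Q=e^{5\epsilon}R$. We apply Lemma 3.1 with one fixed, sufficiently large $K\ge64$, and take $L,\Omega\ge L_0$.

### 4.1 The coefficients

**Lemma 4.1.** For $1\le m\le L+1$,
$$\sum_{\Gamma\text{ from }0,\ |\Gamma|=m}|w(\Gamma)|\,e^{2\epsilon|V(H_r)|}\le C\Omega Q^{m-1}.$$

*Proof.* Let $y\in A$ with $2\le|A|\le L+2$. A chain $H$ in $\mathcal S(y,A)$ has at most $|H|+1$ vertices and at most $|H|$ choices of $u$. Also $q(H)\ge1$, so for large $K$,
$$2\cdot8^{q(H)}|H|e^{2\epsilon(|H|+1)}\le\tfrac12K^{q(H)}e^{3\epsilon|H|}.$$
By (3.2) and Lemma 3.1,
$$\sum_{(H,u)\in\mathcal S(y,A),\ |H|\le L}|\mu(y,u;H)|\,Q^{-|H|}e^{2\epsilon|V(H)|}\le\tfrac12e^{\epsilon|A|}.\tag{4.1}$$

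For the first block $B=H_1$, choose one of its bonds at $0$, in at most $\Omega$ ways. Then (3.3) and Lemma 3.1 give
$$\sum_{(B,u),\ |B|\le L+1}|\mu(0,u;B)|\,Q^{1-|B|}e^{2\epsilon|V(B)|}\le C\Omega.$$
Apply (4.1) to $H_r,H_{r-1},\dots,H_2$ in turn, and sum the resulting geometric series in $r$. ∎

*Proof of Proposition 2.2.* The union of a cascade is a block. Either it is a single bond, or each of its bonds lies on a cycle. So a cascade of length $m\ge2$ uses at most $m/2$ coordinates, and
$$\phi_m=\sum_{k\le m/2}\binom nk\phi_{m,k},$$
where the integer $\phi_{m,k}$ is the sum over cascades using exactly the first $k$ coordinates. This proves the first claim. For the second we may assume that $m$ is large.

For complex $n=\Omega/\kappa$, put $n'=\lceil|n|+m/2\rceil$ and $\Omega'=\kappa n'$. Then $|\binom nk|\le\binom{n'}k$ for $k\le m/2$. Lemma 4.1, applied in dimension $n'$ with $L=m$, gives
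$$\frac{|\phi_m(\Omega)|}{|\Omega|^m}\le C\frac{\Omega'}{|\Omega|}\Big(e^{10\epsilon-1}\frac m{|\Omega|}\frac{\Omega'}{|\Omega|}\Big)^{(m-1)/2}.$$
Now $m/|\Omega|\le2/\gamma$ and $\Omega'/|\Omega|\le1+\kappa/\gamma+O(1/m)$. The product $(2/\gamma)(1+\kappa/\gamma)$ equals $2.625$ for $\mathbb Q_n$ and $2.64$ for $\mathbb Z^n$. Since $2.64\,e^{10\epsilon-1}<0.982$, the bound follows. ∎

### 4.2 The remainder

Assume $\chi<\infty$. Let $\mathcal C(A)=\bigcup_{a\in A}\mathcal C(a)$, and put
$$\mathcal E_\ell=\sum_{j=0}^\ell(pQ)^j\beta_{\ell+1-j}.$$

**Lemma 4.2.** Let $2\le|A|\le L+2$ and $0\le\ell\le L$. Consider a random sum
$$Y=\sum_{H\ A\text{-closed}}\ \sum_{u\in A\cup V(H)}c(H,u)\,I[H\text{ occupied}]\,X_{H,u},$$
where $|c(H,u)|\le4\cdot8^{q(H)}$ and $0\le X_{H,u}\le|\mathcal C(u)|$. Suppose that $|Y|\le|\mathcal C(A)|$. If $Y_\ell$ is the part of the sum with $|H|\le\ell$, then
$$\mathbb E|Y-Y_\ell|\le C\chi e^{2\epsilon|A|}\mathcal E_\ell .$$

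*Proof.* The union of all occupied closed sets is closed. If it has at most $\ell$ bonds, then $Y=Y_\ell$.

Otherwise, call a closed set $H'$ *terminal* if it is occupied, has $|H'|\le\ell$, and has an occupied ear of length greater than $\ell-|H'|$. By (a) and (b), every occupied closed set with at most $\ell$ bonds, including $\varnothing$, can be enlarged ear by ear to a terminal set. Write $v=|A\cup V(H')|$. Since $H'$ has at most $8^{q(H')}$ closed subsets,
$$|Y-Y_\ell|\le|Y|+|Y_\ell|\le|\mathcal C(A)|\sum_{H'}5v\,64^{q(H')}\,I[H'\text{ terminal}].$$

Suppose $H'$ is terminal, with long ear $P$, and let $x\in\mathcal C(A)$. Follow an occupied path from $x$ until its first vertex $w$ in $A\cup V(H')\cup V(P)$. This path, $H'$ and $P$ are bond-disjoint. There are at most $v^2$ choices for the endpoints of $P$, and $w$ either lies on $P$ or is one of $v$ other vertices. The BK inequality therefore gives
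$$\mathbb E\big[|\mathcal C(A)|\,I[H'\text{ terminal}]\big]\le v^2(v+1)\,p^{|H'|}\beta_{\ell+1-|H'|}\,\chi.$$
Finally, use $v^4\le Ce^{\epsilon|A|+\epsilon|H'|}$ and Lemma 3.1. ∎

*Proof of Proposition 2.3.* Take $L=2M-1$. Let $X(y,A)$ be the number of $x$ with $y\xrightarrow{A}x$, and let $h(y,A)=\mathbb EX(y,A)/\chi$.

Sum (2.1) over $x$ and apply Lemma 4.2 to $Y=|\mathcal C(y)|-X(y,A)$. This gives
$$h(y,A)=1-\sum_{\substack{(H,u)\in\mathcal S(y,A)\\|H|\le\ell}}\mu(y,u;H)p^{|H|}h(u,V(H))+O(e^{2\epsilon|A|}\mathcal E_\ell).\tag{4.2}$$

To start the recursion, take $y=0$ and $A=\mathbb V$ in (2.1). After summation over $x$, this expresses $|\mathcal C(0)|-1$ as a sum over blocks $B$ containing $0$. Order the bonds at $0$ as $b_1,\dots,b_\Omega$. Let $Y^{(i)}$ be the part of the sum in which $b_i$ is the first of these bonds in $B$.

Apply (2.1) once with $b_1,\dots,b_{i-1}$ made vacant, and once with $b_i$ also vacant. The difference shows that $Y^{(i)}$ is the resulting decrease in $|\mathcal C(0)|$. Hence $Y^{(i)}=I[b_i\text{ occupied}]\,\tilde Y$, where $\tilde Y$ does not depend on $b_i$. By (3.3), $\tilde Y$ satisfies the hypotheses of Lemma 4.2, with $A$ the endpoints of $b_i$ and $H=B\setminus\{b_i\}$. Summing over $i$, we obtain
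$$\frac1\chi=1-\sum_{\substack{(B,u)\in\mathcal S(0,\mathbb V)\\|B|\le L+1}}\mu(0,u;B)p^{|B|}h(u,V(B))+O(\Omega p\,\mathcal E_L).\tag{4.3}$$

Substitute (4.2) repeatedly into (4.3), using $\ell=L+1-|\Gamma|$ once the cascade $\Gamma$ has been produced. The process terminates, and its main term is $1+\sum_{m\le L+1}\phi_mp^m$. By Lemma 4.1, the errors total at most
$$C\Omega p\Big[\mathcal E_L+\sum_{m=1}^{L+1}(pQ)^{m-1}\mathcal E_{L+1-m}\Big].\tag{4.4}$$

Put $\rho=e^{6\epsilon}\sqrt{\kappa L/(e\Omega)}$. Since $M\le\Omega/3$, we have $\rho^2<1/2$. For large $M_0$ we also have $pQ\le\rho$. Lemma 3.2 gives $\beta_j\le C(\rho^j+\zeta)$ for $j\le L+1$, so
$$\mathcal E_\ell\le C\big((\ell+1)\rho^{\ell+1}+\zeta\big).$$
Thus (4.4) is at most $C(M^2\rho^{2M}+\zeta)$. This proves (2.3), because $2\kappa e^{12\epsilon-1}<\gamma$. ∎

## 5 Proof of Proposition 2.4

All computations in this section are with formal series. For a block $H$, let $W(H)$ be the sum of $w(\Gamma)p^{|\Gamma|}$ over cascades with union $H$ and any starting vertex. Then $W(H)=O(p^{|H|})$. By (2.2), for every finite graph $F$,
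$$\sum_{\text{blocks }H\subset F}W(H)=\sum_{x,y}\tau_F^{-1}(x,y)-|V(F)|.\tag{5.1}$$
Let $\nu(H)$ be the number of copies of $H$ per vertex of $\mathbb G$. Equation (2.4) becomes
$$1+\sum_H\nu(H)W(H)=0,\tag{5.2}$$
where the sum is over isomorphism types of blocks.

### 5.1 The relevant blocks

Define the *order* of an embedded block to be its number of bonds minus the number of coordinates it uses. When $p\asymp\Omega^{-1}$, blocks of order $j$ contribute $O(\Omega^{-j})$ to (5.2). We need all blocks of order at most five.

Let $\mathsf C_l$ be the $l$-cycle, which has order at least $l/2$. Let $\theta(a,b,c)$ consist of three internally disjoint *arms* of lengths $a,b,c$ between two *branch vertices*. An ear of length $j$ introduces at most $\lfloor(j-1)/2\rfloor$ coordinates, so it raises the order by at least $\lfloor j/2\rfloor+1$.

Build a block by ears from a shortest cycle $\mathsf C_l$. If $l\ge6$, the first ear has length at least $l/2$. The only block of order at most five that can result is $\theta(3,3,3)$.

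If $l=4$, the first ear has length at least three, as there are no triangles and $N_2\le2$. This gives $\theta(1,3,3)$, $\theta(2,2,4)$ or $\theta(1,3,5)$, of orders at least $4,5,5$. A second ear would have to be a single bond added to a $\theta(1,3,3)$ that uses three coordinates, and no such bond exists.

So we need only the single bond, $\mathsf C_4,\mathsf C_6,\mathsf C_8,\mathsf C_{10}$, and these four theta graphs.

### 5.2 Weights

By (5.1), a single bond has weight $-2p/(1+p)$. On $\mathsf C_l$ the expected cluster size is
$$\chi_l=\frac{1+p}{1-p}-p^l\Big(l-1+\frac2{1-p}\Big),$$
and (5.1) gives $W(\mathsf C_l)=l\big(\chi_l^{-1}-\frac{1-p}{1+p}\big)$. Hence
$$(1+p)W(\mathsf C_l)=lp^l\big[(l+1)-(3l+1)p+4lp^2-4lp^3+O(p^4)\big].\tag{5.3}$$

For $\theta=\theta(a,b,c)$, put
$$S=a+b+c-3,\qquad P=(a-1)(b-1)+(b-1)(c-1)+(c-1)(a-1).$$
The sum of $l-1$ over the three cycles of $\theta$ is $2S+3$. The lowest-order term of $W(\theta)$ comes from cascades whose members are bond-disjoint. There are four kinds.

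1. $H_1=\theta$. Here $\mu=2$ if $u_0,u_1$ are interior to different arms, and $\mu=1$ otherwise. The contribution is $-(S+2)(S+1)-2P$.
2. $H_1$ is a cycle, $u_1$ is a branch vertex, and $H_2$ is the third arm. The contribution is $-2(2S+3)$.
3. $H_1$ is a bond and $H_2=\theta\setminus H_1$, so the weight is $-1$. If $u_0$ is not a branch vertex, then $u_2=u_0$. Otherwise $u_2$ has $l-1$ choices on the cycle in $H_2$. The contribution is $-2S-2(2S+3)$.
4. $H_1$ is a bond with $u_0$ a branch vertex, $H_2$ is a path back to $u_0$, and $H_3$ is the remaining arm. The contribution is $-12$.

Adding these,
$$W(\theta)=-(S^2+13S+26+2P)\,p^{a+b+c}+O(p^{a+b+c+1}).\tag{5.4}$$

For $\theta(1,3,3)$ we need one more term. Let $T_1$ be the sum of the connection probabilities from a branch vertex to the two branch vertices. Let $T_2$ and $T_3$ be the sums from a vertex of degree two to, respectively, the branch vertices and the vertices of degree two. Conditioning on the arm of length one gives
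$$\begin{aligned}T_1&=1+p+2p^3-2p^4-p^6+p^7,\\T_2&=p+2p^2+p^3-p^4-3p^6+2p^7,\\T_3&=1+p+p^2+4p^3+2p^4-2p^5-8p^6+5p^7.\end{aligned}$$
By symmetry,
$$\begin{aligned}\sum_{x,y}\tau^{-1}(x,y)&=\frac{4T_1-8T_2+2T_3}{T_1T_3-2T_2^2}\\&=6-14p+14p^2-14p^3+54p^4-158p^5+328p^6-672p^7+1500p^8+O(p^9).\end{aligned}$$
As in (5.1), we subtract $6$ and the weights of seven bonds, two squares and one hexagon. Through order $p^8$,
$$W(\mathsf C_4)=4(5p^4-18p^5+34p^6-50p^7+91p^8),\qquad W(\mathsf C_6)=6(7p^6-26p^7+50p^8).$$
The result, whose first term agrees with (5.4), is
$$W(\theta(1,3,3))=-102p^7+458p^8+O(p^9).\tag{5.5}$$

### 5.3 Numbers of embeddings

Write $(\Omega)_k=\prod_{i=0}^{k-1}(\Omega-i\kappa)$, and let $\Lambda_l=l\nu(\mathsf C_l)$ be the number of $l$-cycles through $0$.

An oriented $2k$-cycle from $0$ that uses $k$ coordinates is specified by $(\Omega)_k$ choices of directions and a pairing of its steps in which no proper subinterval is a union of pairs. These pairings are the connected chord diagrams. For $k=2,3,4,5$ there are $1,4,27,248$ of them [17].

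We also need the 6-cycles using two coordinates and the 8-cycles using three. On the cube there are none of the former, and $\mathbb Q_3$ has six 8-cycles. Per vertex, $\mathbb Z^2$ has two 6-cycles and seven 8-cycles, while $\mathbb Z^3$ has 207 8-cycles [3], of which 186 use all three coordinates. Therefore
$$\begin{aligned}\Lambda_4&=\tfrac12(\Omega)_2,&\Lambda_6&=2(\Omega)_3+\tfrac32(\kappa-1)(\Omega)_2,\\\Lambda_8&=\tfrac{27}2(\Omega)_4+(30\kappa-29)\Omega^3+O(\Omega^2),\quad&\Lambda_{10}&=124\Omega^5+O(\Omega^4).\end{aligned}$$

There are $\Omega/2$ bonds per vertex. Each lies in $\Omega-\kappa$ squares and in $4\Omega^2+O(\Omega)$ hexagons, of which $O(\Omega)$ meet a given one of those squares in a further vertex. There are $\Omega^2/4+O(\Omega)$ diagonals of squares per vertex, and each admits $2\Omega+O(1)$ arms of length four. Copies of $\theta(3,3,3)$ with non-adjacent branch vertices number $O(\Omega^3)$ per vertex. With (5.4) and (5.5), this gives the following table.

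| $H$ | $\nu(H)$ | $(1+p)W(H)$ |
|---|---|---|
| $\theta(1,3,3)$ | $\frac\Omega2\binom{\Omega-\kappa}2$ | $-102p^7+356p^8+O(p^9)$ |
| $\theta(2,2,4)$ | $\frac12\Omega^3+O(\Omega^2)$ | $-130p^8+O(p^9)$ |
| $\theta(1,3,5)$ | $2\Omega^4+O(\Omega^3)$ | $-156p^9+O(p^{10})$ |
| $\theta(3,3,3)$ | $\frac1{12}\Omega^4+O(\Omega^3)$ | $-164p^9+O(p^{10})$ |

### 5.4 Solution of the equation

Put $\delta=1/(\Omega-1)$ and $y=p/\delta$. Multiply (5.2) by $1+p$. The constant term and the single bonds together give $1-y$, so the equation reads
$$y=1+\tfrac52y^4\delta^2+g_3(y)\delta^3+g_4(y)\delta^4+g_5(y)\delta^5+O(\delta^6),$$
where $g_3,g_4,g_5$ are polynomials and
$$g_3(y)=\tfrac52(2-\kappa)y^4-\tfrac{13}2y^5+14y^6.$$
Only the values of $g_4$ and $g_5$ at $y=1$ are needed. By (5.3) and Section 5.3, they are as follows.

| | $\mathsf C_4$ | $\mathsf C_6$ | $\mathsf C_8$ | $\mathsf C_{10}$ | $\theta(1,3,3)$ | other $\theta$ | total |
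|---|---|---|---|---|---|---|---|
| $\mathbb Z^n$: $g_4(1)$ | $\frac{11}2$ | $-\frac{139}2$ | $\frac{243}2$ | $0$ | $-\frac{51}2$ | $0$ | $32$ |
| $\mathbb Z^n$: $g_5(1)$ | $-\frac32$ | $\frac{239}2$ | $-\frac{2061}2$ | $1364$ | $140$ | $-\frac{1172}3$ | $\frac{1205}6$ |
| $\mathbb Q_n$: $g_4(1)$ | $\frac32$ | $-38$ | $\frac{243}2$ | $0$ | $-\frac{51}2$ | $0$ | $\frac{119}2$ |
| $\mathbb Q_n$: $g_5(1)$ | $0$ | $34$ | $-\frac{1143}2$ | $1364$ | $89$ | $-\frac{1172}3$ | $\frac{3149}6$ |

The solution is
$$y=1+\tfrac52\delta^2+g_3(1)\delta^3+\big(g_4(1)+25\big)\delta^4+\big(g_5(1)+10g_3(1)+\tfrac52g_3'(1)\big)\delta^5+O(\delta^6).$$
That is,
$$p=\delta+\tfrac52\delta^3+\begin{cases}\frac{15}2\delta^4+57\delta^5+\frac{4855}{12}\delta^6+O(\delta^7)&(\mathbb Z^n),\\[3pt]10\delta^4+\frac{169}2\delta^5+\frac{9343}{12}\delta^6+O(\delta^7)&(\mathbb Q_n).\end{cases}$$
The first line agrees with the computer calculations of [10, 16]. Substituting $\delta=\Omega^{-1}+\Omega^{-2}+\cdots$ gives the coefficients in Theorem 1.1. ∎

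## 6 Conclusions

Theorem 1.2 shows that the formal star-graph equation (5.2) gives the true coefficients at every order. Each further coefficient is therefore a finite enumeration. In particular, the three additional terms for $\mathbb Z^n$ reported in [10] now depend only on the correctness of that computation, which I have not repeated.

For the $n$-cube, the series determines the critical value as accurately as its definition allows. For $\mathbb Z^n$, our results fall short of Borel summability: they recover $p_c$ from the coefficients only up to an exponentially small error. I have not proved that $\mathcal B$ continues analytically along the positive axis, nor that the series diverge, as conjectured in [15]. Both questions appear to require cancellations between cascades, whereas Lemma 4.1 bounds their weights in absolute value.
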